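\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newcommand{\bC}{\mathbb C}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bV}{\mathbb V}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fm}{\mathfrak m}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\msl}{\mathfrak{sl}}
\newcommand{\T}{\otimes}
\newcommand{\cHom}{\mathcal Hom}
\newcommand{\cEnd}{\mathcal End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\coker}{coker}

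\begin{document}

\title{Spin conformal blocks and simple curve singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the level one Verlinde formula holds for all the Lie algebras $\so_N$ on an integral curve with planar singularities if and only if the singularities are of type ADE. In this case the conformal blocks are described in terms of the scheme of torsion-free theta characteristics. In all the other cases their dimension is unbounded in $N$.
\end{abstract}

\maketitle

\section*{Introduction}

Let $C$ be an integral complex projective curve of arithmetic genus $g$. We fix a smooth point $p\in C$ with a formal coordinate $z$, and we denote by $A\subset\bC(\!(z)\!)$ the algebra of regular functions on $C\setminus p$.

An integrable highest weight module $L$ over an affine Lie algebra $\widehat\fg$ gives rise to the finite-dimensional space of coinvariants $\bV(L)=L/(\fg\T A)L$. Its dual is the space of conformal blocks, which is also a space of generalized theta functions \cite{BL}. If $C$ is smooth or nodal, then $\dim\bV(L)$ depends only on $g$ and $L$, and is computed by the Verlinde formula (see \cite{TUY,So}). For this reason the conformal blocks form vector bundles on the moduli of stable curves.

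The problem we study is to find the singularities on which the Verlinde formula remains true. Belkale and Fakhruddin \cite{BF} proved the uniformization theorem for principal bundles on arbitrary singular curves, and suggested a theory of conformal blocks over the compactifications of the moduli of curves that allow worse than nodal singularities. Their results do not give the dimension on such curves, and the dimension can jump. Indeed, the $C_2$-algebra of $E_8$ at level one contains two copies of the trivial module \cite{GG}. So for this algebra the vacuum coinvariants on the cuspidal cubic have dimension two, while the Verlinde number is one.

We solve the problem for the orthogonal Lie algebras at level one and planar singularities. Let $L_N^0$ and $L_N^1$ be the even and the odd part of the Fock space of $N\ge3$ free fermions. For $N\ge5$ these are the vacuum and the vector modules of level one over $\widehat\so_N$. The remaining level one modules are spinorial and have zero coinvariants. We set
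\[
\bV_N=\bV(L_N^0)\oplus\bV(L_N^1).
\]
The Verlinde formula reads
\begin{equation}\tag{V}\label{V}
\big(\dim\bV(L_N^0),\dim\bV(L_N^1)\big)=
\begin{cases}
(4^g,\ 0), & N\text{ even},\\
\big(2^{g-1}(2^g+1),\ 2^{g-1}(2^g-1)\big), & N\text{ odd}.
\end{cases}
\end{equation}
On a smooth curve these numbers count theta characteristics. Oxbury \cite{Ox} conjectured that the corresponding Pfaffian sections form a basis of the conformal blocks. This was known for $N=3$ \cite{Be1} and was proved by Pauly and Ramanan \cite{PR}; see also \cite{Bel,MW}.

On a singular curve a theta characteristic is a torsion-free sheaf $\kappa$ of rank one with an isomorphism $\kappa\simeq\cHom(\kappa,\omega_C)$. Our first theorem relates these sheaves to the spaces $\bV_N$ taken for all $N$ at once. It needs no assumption on the singularities.

\begin{thma}
\textup{(a)} The spaces $\bV_N$, $N\ge3$, are the homogeneous components of a commutative graded algebra $\bV_\bullet$ generated in degree one.\\
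\textup{(b)} The scheme $S=\Proj\bV_\bullet$ is projective, and it is the moduli scheme of theta characteristics of $C$.\\
\textup{(c)} Let $\cP=\cO_S(1)$. The natural map
\[
\rho_N\colon\bV_N\to H^0(S,\cP^{\T N})
\]
is an isomorphism for all large $N$.
\end{thma}

Recall that the simple singularities of plane curves are those of types $A_n$, $D_n$, $E_6$, $E_7$ and $E_8$. Our main result is the following.

\begin{thmb}
Assume that the singularities of $C$ are planar, and that exactly $r$ of them are not simple.\\
\textup{(a)} If $r=0$, then for every $N\ge3$ the map $\rho_N$ is an isomorphism and the Verlinde formula \eqref{V} holds.\\
\textup{(b)} For every $N\ge3$ one has
\[
\dim\bV_N\ge\binom{N+r}{r}.
\]
In particular, if $r>0$, then \eqref{V} fails for all $N\ge4^g$.
\end{thmb}

For example, the plane quintic with affine equation $y^4=x^5$ has genus $6$. For even $N$ its space of vacuum conformal blocks has dimension at least $N+1$, while on any smooth quintic the dimension is $4096$.

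Let us indicate how part (a) is proved. We place $C$ in a versal family and show that for $N=3$ and $N=4$, where $\so_N$ is built from $\msl_2$, both sides of $\rho_N$ are vector bundles of rank $4^g$. It is then enough to compare them in codimension one, that is, on curves with at most one node. (The same reduction is used for Demazure modules over configuration spaces in \cite{DFF}.) The multiplication in $\bV_\bullet$ carries the result from these two degrees to all the others.

Several ingredients are known. The dichotomy between finitely and infinitely many theta characteristics is due to Piontkowski \cite{Pi}; we include proofs of the versions that we need. The relations of $\bV_\bullet$ are bilinear identities of the kind used for the BKP hierarchy \cite{DJKM}, and Theorem A(b) rests on the Krichever correspondence \cite{SW}. Our smoothness argument is modelled on the one for compactified Jacobians in \cite{FGS}, and we use the Hecke correspondence as in \cite{BS}. We do not treat reducible curves, or higher levels for $N\ge5$.

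The plan of the paper is as follows. Section \ref{gen} fixes the notation. In Section \ref{alg} we construct the algebra $\bV_\bullet$ and prove Theorem A. Section \ref{sheaves} deals with deformations of self-dual sheaves of ranks one and two. Theorem B is proved in Section \ref{ver}. The main notation is listed in the Appendix.

\section{Generalities}\label{gen}

\subsection{Families of curves}
By a \emph{family} we mean a flat projective morphism $\cC\to B=\Spec R$, with $R$ of finite type over $\bC$, whose fibers $C_b$ are integral curves of genus $g$. It comes with a section $p$ in the smooth locus and a formal coordinate $z$ along $p$. As before, $A=H^0(\cC\setminus p,\cO)\subset R(\!(z)\!)$. The relative dualizing sheaf is denoted by $\omega$.

We call a family \emph{versal} if $B$ is smooth and connected, the fibers have planar singularities, and for each $b$ the germ $(B,b)$ maps smoothly to the product of the deformation spaces of the singular points of $C_b$. Every integral curve with planar singularities is a fiber of a versal family \cite{FGS}. In a versal family the general fiber is smooth, and outside a closed subset of codimension two in $B$ the fibers are smooth or have a single node \cite{DH}.

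We use three facts about simple singularities.
\begin{itemize}
\item Having only simple singularities is an open condition on the fibers.
\item The completed local ring of a simple singularity has finitely many indecomposable torsion-free modules \cite{GK}.
\item A reduced germ $f(x,y)=0$ is not simple if and only if the following holds for $w=1$ or $w=2$: in suitable coordinates, $f$ has order at least $2w+2$ for the weights $\deg x=w$, $\deg y=1$ (see \cite[II.8]{BHPV}).
\end{itemize}

\subsection{Coinvariants}
Let $\fg$ be semisimple and let $L$ be an integrable highest weight $\widehat\fg$-module. For a family we set $\bV(L)=(L\T R)/(\fg\T A)(L\T R)$. The fiber of this $R$-module at $b$ is the space of coinvariants of $C_b$. The usual proof of the next lemma (see \cite{So}) does not depend on the singularities.

\begin{lem}\label{finite}
The $R$-module $\bV(L)$ is finitely generated.
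\end{lem}
\begin{proof}
The module $R(\!(z)\!)/(A+R[\![z]\!])=H^1(\cC,\cO)$ is finitely generated, and $\fg$ is spanned by conjugates of root vectors. Hence $\fg\T R(\!(z)\!)$ is spanned by $\fg\T A$, $\fg\T R[\![z]\!]$ and finitely many elements $x_1,\dots,x_s\in\fg[z^{-1}]$ acting locally nilpotently on $L$. Let $L^{\rm top}$ be the $\fg$-module generated by the highest weight vector. By the PBW theorem, $\bV(L)$ is spanned by the subspaces $x_1^{a_1}\cdots x_s^{a_s}L^{\rm top}$, and only finitely many of them are nonzero.
\end{proof}

In particular, the dimension of coinvariants is upper semicontinuous on $B$.

\subsection{Free fermions}
Let $H=\bC(\!(z)\!)\,dz^{1/2}$, with the symmetric form $(u,v)=\Res uv$. We put $e_j=z^j dz^{1/2}$, so that $(e_i,e_j)=\delta_{i+j,-1}$. Let $H_+=\bC[\![z]\!]\,dz^{1/2}$ and let $H_-$ be the span of the $e_j$ with $j<0$. For a $\bC$-algebra $R$ we write $H_R=R(\!(z)\!)\,dz^{1/2}$.

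The Fock space $F=\bigwedge H_-$ carries operators $\psi(u)$, $u\in H$, such that
\[
\psi(u)\psi(v)+\psi(v)\psi(u)=(u,v),\qquad \psi(H_+)1=0.
\]
On $F^{\T N}=\bigwedge(H_-\T\bC^N)$ we have $N$ anticommuting copies $\psi^1,\dots,\psi^N$ of these operators. The currents
\[
J^{ab}(f)=\sum_{j\in\bZ}\psi^a(fe_j)\psi^b(e_{-1-j}),\qquad a\ne b,\quad f\in\bC(\!(z)\!),
\]
define an action of $\widehat\so_N$, in which the $J^{ab}(1)$ give the standard action of $\so_N$. For $N\ge3$ the even and odd parts $L_N^0$ and $L_N^1$ of $F^{\T N}$ are irreducible \cite{Fr}. Let $L_{k,j}$ be the integrable $\widehat\msl_2$-module of level $k$ and highest weight $j$. Then
\begin{equation}\label{small}
F^{\T3}=L_{2,0}\oplus L_{2,2},\qquad
F^{\T4}=(L_{1,0}\boxtimes L_{1,0})\oplus(L_{1,1}\boxtimes L_{1,1}).
\end{equation}

\section{The algebra of coinvariants}\label{alg}

In this section we work with an arbitrary family. Theorem A is the case $R=\bC$.

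\subsection{Multiplication}
Let $U_n$ be the span of $e_{-1},\dots,e_{-n}$. The space $F_n=\bigwedge U_n$ is the spin module of $U_n\oplus U_n^*\subset H$. A functional $\tau\in F_n^*$ is a pure spinor if the vectors $u\in U_n\oplus U_n^*$ with $\tau\circ\psi(u)=0$ form a Lagrangian subspace. The pure spinors form the cones over the two components of the Lagrangian Grassmannian \cite{Ch}. We denote by $P^{(n)}$ the quotient of the ordinary symmetric algebra of $F_n$ by the ideal of the union of these cones.

\begin{lem}\label{howe}
Multiplication identifies the $SO(N)$-coinvariants of $F_n^{\T N}$ with $P^{(n)}_N$.
\end{lem}
\begin{proof}
We must show that the invariant functionals on $F_n^{\T N}$ are exactly the linear combinations of the $\tau^{\T N}$ with $\tau$ pure. By the first fundamental theorem (see \cite{Ho}), the $O(N)$-invariants of $\bigwedge(U_n^*\T\bC^N)$ are generated by the quadratic ones. So they are spanned by the exponentials $(e^\beta)^{\T N}$, $\beta\in\bigwedge^2U_n^*$. The multiples of the $e^\beta$ are dense among the even pure spinors.

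Choose $u\in U_n\oplus U_n^*$ with $(u,u)\ne0$. The operator $\psi^1(u)\cdots\psi^N(u)$ is invertible, and $O(N)$ acts on it by the determinant. Hence the functionals on which $O(N)$ acts by the determinant are spanned by the $(e^\beta\circ\psi(u))^{\T N}$. The multiples of the $e^\beta\circ\psi(u)$ are dense among the odd pure spinors.
\end{proof}

By the lemma the algebras $P^{(n)}$ form an increasing chain. Their union $P$ is generated by $P_1=F$, and $P_N$ is the space of $SO(N)$-coinvariants of $F^{\T N}$. We define $\bV_\bullet$ as the quotient of $P\T R$ by the quadrics
\begin{equation}\label{quadrics}
q_f(v,v')=\sum_{j\in\bZ}\big(\psi(fe_j)v\big)\cdot\big(\psi(e_{-1-j})v'\big),\qquad f\in A,\quad v,v'\in F.
\end{equation}
Each of these sums is finite.

\begin{prop}\label{algebra}
\textup{(a)} For $N\ge3$ the degree $N$ part of $\bV_\bullet$ is $\bV_N$.\\
\textup{(b)} The morphism $\pi\colon S=\Proj\bV_\bullet\to B$ is projective, the sheaf $\cP=\cO_S(1)$ is an ample line bundle, and $\rho_N\colon\bV_N\to H^0(S,\cP^{\T N})$ is an isomorphism for large $N$.
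\end{prop}
\begin{proof}
Since $1\in A$, the module $\bV_N$ is the quotient of $P_N\T R$ by the images of the operators $J^{ab}(f)$, $f\in A$. The group $SO(N)$ acts trivially on $P_N$ and conjugates $J^{ab}(f)$ to $\pm J^{12}(f)$. For homogeneous $v_i\in F$ the image of $J^{12}(f)(v_1\T\dots\T v_N)$ in $P_N\T R$ is $\pm q_f(v_1,v_2)v_3\cdots v_N$. This proves (a).

The algebra $\bV_\bullet$ is generated in degree one, so $\cP$ is invertible. By Lemma \ref{finite} the Veronese subalgebra $\bigoplus_i\bV_{3i}$ is finitely generated over $R$, and the modules $\bigoplus_i\bV_{3i+c}$, $c=3,4,5$, are finitely generated over it. Part (b) is Serre's theorem for these modules.
\end{proof}

\subsection{The projective spectrum}
A \emph{theta characteristic} on $\cC$ is an $R$-flat coherent sheaf $\kappa$, torsion-free of rank one on the fibers, with a pairing $\kappa\T\kappa\to\omega$ inducing an isomorphism $\kappa\simeq\cHom(\kappa,\omega)$. The sheaf $\cHom(\kappa,\omega)$ is flat and commutes with base change \cite{AK}, so the last condition can be checked on the fibers.

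A \emph{framing} is an isometry of the completion of $\kappa$ along $p$ with $R[\![z]\!]\,dz^{1/2}$. \'Etale locally there are two framings, exchanged by the automorphism $-1$ of $\kappa$. So a framing only serves to remove this automorphism.

\begin{prop}\label{proj}
The $B$-scheme $S$ represents the functor of framed theta characteristics.
\end{prop}
\begin{proof}
Both sides commute with base change, and $S$ is of finite type. So it is enough to describe the sections of $\pi$, locally on $B$.

We start with $\Proj P$. It is covered by the open sets where one of the monomials $v_I\in F$ does not vanish. Let $H_I$ be the annihilator of $v_I$ in $H$; it is a Lagrangian subspace commensurable with $H_+$. The description of the big cells of the spinor varieties \cite{Ch} passes to the limit over $n$. It says that the $R$-points $\tau\colon F\to R$ with $\tau(v_I)=1$ correspond bijectively to the Lagrangian complements of $H_I$ in $H_R$, by the rule
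\[
W=\{u\in H_R:\ \tau\circ\psi(u)=0\}.
\]

We claim that $\tau$ satisfies the equations \eqref{quadrics} if and only if $AW\subset W$. For $v'\in F$ put
\begin{equation}\label{wave}
m_{v'}=\sum_j\tau\big(\psi(e_{-1-j})v'\big)e_j\in H_R,\qquad\text{so that}\quad (m_{v'},u)=\tau(\psi(u)v').
\end{equation}
Then $m_{v'}\in W^\perp=W$. These vectors span $W$. Indeed, for $v'=\psi(u')v_I$ and $u\in H_I$ we have $(m_{v'},u)=(u',u)$, so $m_{v'}\equiv u'$ modulo $H_I$. The value of $q_f(v,v')$ at $\tau$ is $\tau(\psi(fm_{v'})v)$. It vanishes for all $v$ exactly when $fm_{v'}\in W$, and the claim follows.

It remains to apply the Krichever construction. Let $W$ be $A$-stable, and let $W_n\subset W$ consist of the elements with a pole of order at most $n$. For large $n$ the module $W_n$ is free, it commutes with base change, and $W_n/W_{n-1}\simeq R$. Thus $\bigoplus_{n\gg0}W_n$ is a finitely generated module over $\bigoplus_nH^0(\cC,\cO(np))$. It defines a flat coherent sheaf $\kappa$ with $H^0(\cC\setminus p,\kappa)=W$, whose completion along $p$ is $R[\![z]\!]\,dz^{1/2}$. Each fiber of $W$ embeds in $H$, so the fibers of $\kappa$ are torsion-free of rank one.

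By duality, $H^0(\cC\setminus p,\omega)$ is the annihilator of $A$ under the residue pairing. Since $W$ is isotropic and $A$-stable, multiplication in $H_R$ defines a pairing $\kappa\T\kappa\to\omega$. On each fiber, Serre duality identifies the sections of $\cHom(\kappa,\omega)$ away from $p$ with $W^\perp$. As $W=W^\perp$, the pairing is perfect.

Conversely, let $\kappa$ be a framed theta characteristic and $W=H^0(\cC\setminus p,\kappa)$. For large $n$ we have $H^1(\kappa(np))=H^0(\kappa(-np))=0$ on all the fibers. Hence $W$ surjects onto the polar parts of order greater than $n$, and $W_n$ is a Lagrangian subbundle of $(z^{-n}H_+/z^nH_+)\T R$. Locally on $B$ this subbundle is complementary to a coordinate Lagrangian subspace. So $W$ is an $A$-stable Lagrangian complement of some $H_I$. The two constructions are mutually inverse.
\end{proof}

Propositions \ref{algebra} and \ref{proj} prove Theorem A.

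\section{Self-dual sheaves on planar curves}\label{sheaves}

From now on the family $\cC\to B$ is versal and $g\ge1$. We consider two kinds of self-dual sheaves. The first kind consists of the theta characteristics. The second consists of the stable torsion-free sheaves $E$ of rank two with a perfect skew-symmetric pairing $E\T E\to\cO(-p)$.

A sheaf of the second kind has $\chi(E)=1-2g$. This number is odd, so the relative moduli space of stable sheaves with these invariants is projective over $B$ \cite{Si}. It has the involution $E\mapsto\cHom(E,\cO(-p))$. On the fixed scheme the pairing is unique up to a scalar. It is therefore symmetric or skew-symmetric, and the sign is locally constant. We denote by $M$ the skew-symmetric part. The scheme $M$ is projective over $B$, and the stack of sheaves of the second kind is a $\mu_2$-gerbe over it.

\subsection{Deformations}
We use symmetric matrices $\Phi$ for the first kind and skew-symmetric ones for the second. Accordingly, $d(\Phi)$ stands for $\det\Phi$ or for $\Pf\Phi$. The next lemma is a local form of a well-known statement, cf.\ \cite{Be2}.

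\begin{lem}\label{matrix}
Consider a self-dual sheaf over a local Artin algebra $\Lambda$. Let $Q/(f)$, where $Q=\Lambda[\![x,y]\!]$, be the completed local ring of the curve at a singular point. Identify the target of the pairing with $f^{-1}Q/Q$. Then the completed stalk is $\coker\Phi$ with the pairing $u^t\Phi^{-1}v$. Here $\Phi$ has the required symmetry, its entries lie in the maximal ideal $\fm$ of $Q$, and $(d(\Phi))=(f)$.
\end{lem}
\begin{proof}
The stalk $G$ is flat over $\Lambda$, and its reduction has projective dimension one over $\bC[\![x,y]\!]$. So $G=G_0/G_1$ with free $Q$-modules $G_1\subset\fm G_0$ of equal rank. The dual of $G$ is $G_1^*/G_0^*$, and $G_0^*\subset\fm G_1^*$.

Lift the pairing to a form $\beta\colon G_0\T G_0\to f^{-1}Q$ of the same symmetry. It defines a map $G_0\to G_1^*$ which induces an isomorphism $G\simeq G_1^*/G_0^*$. By Nakayama's lemma this map is an isomorphism, and it takes $G_1$ onto $G_0^*$. We set $\Phi=\beta^{-1}$.

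Away from the closed point, $G$ is locally free over $Q/(f)$. There $\Phi$ is locally the sum of an invertible block and a block of size one or two, and hence $(d(\Phi))=(f)$. Since $Q$ has depth two, the equality holds everywhere.
\end{proof}

\begin{lem}\label{glue}
Let $\Lambda'\to\Lambda$ be a surjection of local Artin algebras. Suppose that we are given a self-dual sheaf over $\Lambda$ and, at each singular point, a lift $\Phi'$ of its matrix with the same symmetry. Suppose also that we are given a lift of the curve, whose germs are identified with the lifts $d(\Phi')=0$. Then the sheaf lifts to this curve, with stalks $\coker\Phi'$.
\end{lem}
\begin{proof}
The module $\coker\Phi'$ is flat over $\Lambda'$, is killed by $d(\Phi')$, and carries the perfect pairing $(\Phi')^{-1}$. On the smooth locus the self-dual sheaves are \'etale locally isomorphic, with smooth automorphism group $\mu_2$ or $SL_2$. So the sheaf lifts there, because the obstruction lies in the second cohomology of a coherent sheaf on a curve. The punctured formal neighborhoods of the singular points are affine, so the gluing isomorphisms lift as well. Formal gluing gives the required sheaf.
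\end{proof}

\begin{prop}\label{smooth}
The schemes $S$ and $M$ are smooth, of pure dimensions $\dim B$ and $\dim B+3g-3$.
\end{prop}
\begin{proof}
Given a $\Lambda$-point, lift its matrices to $\Lambda'$ in any way that keeps the symmetry. By versality, the point of $B$ has a lift inducing the deformations $d(\Phi')=0$. By Lemma \ref{glue} the $\Lambda$-point lifts. This proves smoothness.

Over the smooth curves, $S\to B$ is \'etale of degree $4^g$ and $M\to B$ has relative dimension $3g-3$. So it remains to deform an arbitrary closed point to a point over a smooth curve. We may take its matrices $\Phi$ convergent. The singular locus of the hypersurface $d=0$ has codimension $3$ among symmetric matrices and $6$ among skew-symmetric ones. By Sard's theorem, the curve $d(\Phi+\Sigma)=0$ is smooth near the origin for a general small constant matrix $\Sigma$. Hence $d(\Phi+s\Sigma)=0$ is a smoothing of the singularity for general $\Sigma$. Lifting the point successively over $\bC[s]/(s^n)$ with these matrices, we get a formal arc whose generic point lies over a smooth curve.
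\end{proof}

\subsection{Theta characteristics}
We use the following observation. Let $\kappa$ be torsion-free of rank one on an integral curve, and let $C'=\Spec\cEnd(\kappa)$, which is again an integral curve. The sheaves with the same completed stalks as $\kappa$ are the twists $\kappa\T\xi$ with $\xi\in\Pic C'$. The line bundle $\xi$ is recovered as $\cHom(\kappa,\kappa\T\xi)$.

\begin{prop}\label{flat}
If all the fibers have simple singularities, then $\pi\colon S\to B$ is finite and flat of degree $4^g$.
\end{prop}
\begin{proof}
On a given fiber there are finitely many possibilities for the completed stalks of $\kappa$. If $\kappa$ and $\kappa\T\xi$ are both self-dual, then $\xi^{\T2}$ is trivial, which leaves finitely many $\xi$. The pairing is unique up to a scalar. Hence $\pi$ is quasi-finite and projective, and so finite. It is flat by Proposition \ref{smooth}.
\end{proof}

\begin{prop}\label{excess}
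If $C_b$ has $r$ non-simple singular points, then $\dim S_b\ge r$.
\end{prop}
\begin{proof}
At each of the $r$ points the local equation $f$ has weighted order at least $2w+2$, with $w=1$ or $2$. The set of $b$ with $\dim S_b\ge r$ is closed, since $\pi$ is projective. By versality we may therefore replace each $f$ by $f+sy^{2w+2}$ with small general $s$. So we assume that the weighted order is exactly $2w+2$.

For all but finitely many $t\in\bC$ the series $-f(ty^w,y)$ has order $2w+2$, so it equals $q(y)^2$ with $q$ of order $w+1$. Write $f+q^2=(x-ty^w)c$. Then $c$ has weighted order at least $w+2$, and
\[
\Phi_t=\begin{pmatrix}x-ty^w&q\\ q&c\end{pmatrix}
\]
has determinant $f$. The module $\coker\Phi_t$ is torsion-free, of rank one and self-dual. Its first Fitting ideal is $(x-ty^w,y^{w+1})$, which determines $t$.

Fix such parameters $t_1,\dots,t_r$. Choose an ideal sheaf $\kappa_0$ with these completed stalks at the $r$ points and locally free elsewhere. Its dual is $\kappa_0\T\xi$ with $\xi\in\Pic C'$, and $\deg\xi=-2\chi(\kappa_0)$ by Serre duality. The degree is even and $\Pic^0C'$ is divisible, so $\xi=\eta^{\T2}$. Then $\kappa_0\T\eta$ is a theta characteristic.

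Consider the set of pairs in $S_b\times\bC^r$ for which the sheaf has the Fitting ideals given by $t_1,\dots,t_r$. It is constructible, it injects into $S_b$, and we have shown that it dominates $\bC^r$.
\end{proof}

\subsection{Sheaves of rank two}
Let $\Phi$ be a skew-symmetric matrix of size $2e\ge4$ with entries in the maximal ideal of $Q=\bC[\![x,y]\!]$, such that $\Pf\Phi$ is reduced. The differential of the Pfaffian at $\Phi$ is a $Q$-linear map $\partial$ from skew-symmetric matrices to $Q$. Its cokernel has finite length, because its image contains the partial derivatives of $\Pf\Phi$. We set
\[
K(\Phi)=\ker\partial\big/\{\alpha\Phi+\Phi\alpha^t:\ \tr\alpha=0\}.
\]
The proof of the next lemma uses the relation between such modules and Tor, cf.\ \cite{GM}.

\begin{lem}\label{three}
One has $\dim K(\Phi)\ge\dim\coker\partial+3$.
\end{lem}
\begin{proof}
Let $X$ be the generic skew-symmetric matrix, with $n=e(2e-1)$ entries. The partial derivatives of $\Pf X$ generate an ideal $J$ of height $6$. So the ring $D=\bC[\![X,x,y]\!]/J$ has dimension $n-4$. We regard it as a module over the regular ring $\bC[\![t_{ij}]\!]$ of dimension $n$, where $t_{ij}=X_{ij}-\Phi_{ij}$. Then $D/(t_{ij})D=\coker\partial$. Hence $D$ is a finite module, and its Betti number $\beta_0$ equals $\dim\coker\partial$.

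The $t_{ij}$ form a regular sequence in $\bC[\![X,x,y]\!]$ with quotient $Q$. So $\beta_1$ is the dimension of the quotient of $\ker\partial$ by the specializations of the syzygies of $J$. These syzygies include $\alpha X+X\alpha^t$ for traceless $\alpha$, and hence $\beta_1\le\dim K(\Phi)$.

The maximal minors of a $\beta_0\times\beta_1$ presentation matrix of $D$ generate an ideal of height $4$. By Macaulay's bound for the height of such an ideal, $\beta_1-\beta_0+1\ge4$.
\end{proof}

\begin{prop}\label{codim}
Assume that all the fibers of $\cC$ have simple singularities. Then $M\to B$ is flat with Cohen--Macaulay fibers. The sheaves that are not locally free have codimension at least three in each fiber.
\end{prop}
\begin{proof}
The locally free part of $M_b$ has dimension $3g-3$. By Proposition \ref{smooth} it is enough to show that each irreducible component $Z$ of its complement has dimension at most $3g-6$.

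There are finitely many possibilities for the completed stalks, so one of them occurs on a dense subset of $Z$. Let $E$ be a smooth point of the reduced variety $Z$ in this subset. Let $\Phi_i$ be its matrices at the points where it is not free, with differentials $\partial_i$, and let $T$ be the kernel of $T_EM\to T_bB$.

By Lemma \ref{glue}, a vector of $T_bB$ lifts to $T_EM$ whenever it changes each equation $\Pf\Phi_i$ by an element of the image of $\partial_i$. Therefore
\[
\dim T\le3g-3+\sum_i\dim\coker\partial_i.
\]
Passing to the deformations of the stalks, we obtain a linear map
\[
\nu\colon T\to\bigoplus_i\operatorname{Ext}^1_Q(\coker\Phi_i,\coker\Phi_i)
=\bigoplus_i\Mat(Q)\big/\big(\Mat(Q)\Phi_i+\Phi_i\Mat(Q)\big).
\]
The space $K(\Phi_i)$ embeds in the $i$-th summand. Indeed, a skew-symmetric matrix of the form $\alpha\Phi_i+\Phi_i\alpha'$ equals $\gamma\Phi_i+\Phi_i\gamma^t$ with $2\gamma=\alpha+(\alpha')^t$, and $\partial_i$ sends it to $\tr\gamma\cdot\Pf\Phi_i$. By Lemma \ref{glue} the image of $\nu$ contains $\bigoplus_iK(\Phi_i)$. So Lemma \ref{three} gives $\dim\ker\nu\le3g-6$.

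Finally, we check that $T_EZ\subset\ker\nu$. Extend $\Phi_i$ to a presentation of the stalks near $E$ in $Z$, and reduce it modulo $\fm^l$. On a dense subset of $Z$ the resulting matrix lies in the orbit of $\Phi_i$ under left and right multiplication by $GL(Q/\fm^l)$. An orbit is open in its closure, so this holds on a neighborhood of $E$. Hence $\nu(T_EZ)$ vanishes modulo $\fm^l$ for every $l$, and so it is zero.
\end{proof}

\section{Conformal blocks and theta characteristics}\label{ver}

\subsection{The case of $\msl_2$}

\begin{prop}\label{sl2}
Assume that all the fibers of $\cC$ have simple singularities. Then for $0\le j\le k$ the module $\bV(L_{k,j})$ is locally free on $B$.
\end{prop}
\begin{proof}
For odd $j$ the module is zero, so let $j$ be even. Let $Y\to M$ be the $\mathbb P^1$-bundle of the sheaves $E^+$ with $E\subset E^+\subset E(p)$ and $E^+/E$ of length one. The sheaf $E^+$ is semistable and has a perfect skew-symmetric pairing with values in $\cO$. On the $\mu_2$-gerbe over $Y$ we set
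\[
\cL_0=\det R\Gamma(E^+)^{-1},\qquad\cL_1=\det R\Gamma(E)^{-1},\qquad
\cL=\cL_0^{k-j}\T\cL_1^{j}.
\]
Since $\chi(E^+)$ and $j$ are even, $\cL$ descends to $Y$.

We first compare the coinvariants of a fiber $C_b$ with $H^0(Y_b,\cL)$. Let $\mathrm{Par}$ be the smooth stack of $SL_2$-bundles on $C_b$ with a line in the fiber at $p$, and let $A_b$ be the fiber of $A$. By \cite{BF}, every family of $SL_2$-bundles is trivial on $C_b\setminus p$ \'etale locally on its base, and the ind-group $SL_2(A_b)$ is integral. So $\mathrm{Par}$ is the quotient of the affine flag variety by $SL_2(A_b)$, and it is irreducible. The bundles $\cL_0$ and $\cL_1$ pull back to the line bundles of the two fundamental weights. By the Borel--Weil theorem \cite{Kum}, the sections of $\cL$ on the affine flag variety form the dual of $L_{k,j}$. For an integral ind-group, invariance can be tested on the Lie algebra \cite[Section 7]{BL}. The action of $\msl_2\T A_b$ is the standard one, since this Lie algebra is perfect. Thus
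\[
\bV(L_{k,j})_b^*=H^0(\mathrm{Par},\cL).
\]
The locally free part of $Y_b$ corresponds to a nonempty open substack of $\mathrm{Par}$. By Proposition \ref{codim} the fiber $Y_b$ is integral, and sections extend to it from this part. We obtain
\begin{equation}\label{upper}
\dim\bV(L_{k,j})_b\le h^0(Y_b,\cL).
\end{equation}
If $C_b$ is smooth, then \eqref{upper} is an equality. For $g\ge2$ this holds because the unstable bundles of odd degree have codimension $g$. For $g=1$ we have $Y_b=\mathbb P^1$ and $\deg\cL=k-j$, and the Verlinde number is $k-j+1$.

Next we show that $h^0(Y_b,\cL)$ is constant. We compute with line bundles up to torsion and pullbacks from $B$. The relatively ample bundle given by the construction of the moduli of semistable sheaves $G$ \cite{Si} is
\[
\det R\Gamma(G(lp))^{\chi(G(mp))}\T\det R\Gamma(G(mp))^{-\chi(G(lp))},\qquad l\gg m\gg0.
\]
For $G=E$ or $E^+$ the determinant of $G$ is fixed near $p$, so this is a positive power of $\det R\Gamma(G)^{-1}$. Hence $\cL_1$ is the pullback of a relatively ample bundle on $M$, and $\cL_0$ is relatively nef. Also $\cL_0$ has degree one on the fibers of $Y\to M$. So $\cL_0^a\T\cL_1^{a'}$ is relatively ample for all $a,a'>0$.

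On the generic fiber the canonical bundle of $Y$ is $\cL_0^{-2}\T\cL_1^{-2}$, by the Grothendieck--Riemann--Roch theorem. The morphism $Y\to B$ is flat with integral fibers, so every vertical divisor is a pullback, and the formula holds on $Y$. Thus $\cL\T\omega_Y^{-1}$ is relatively ample. As $Y$ is smooth, the higher direct images of $\cL$ on $B$ are zero by the relative Kodaira vanishing theorem. By cohomology and base change, $h^0(Y_b,\cL)$ is constant.

Now \eqref{upper} says that no fiber of $\bV(L_{k,j})$ is larger than the general one. By semicontinuity all the fibers have the same dimension.
\end{proof}

\subsection{Curves with at most one node}

\begin{lem}\label{node}
Let $C$ be smooth or have a single node. Then $\rho_N$ is surjective for all $N\ge1$.
\end{lem}
\begin{proof}
By Proposition \ref{flat} the scheme $S$ of this curve has length $4^g$. Some $\ell\in F$ vanishes nowhere on $S$, and we use it to trivialize $\cP$. It is enough to show that $\tau\colon F\to\cO(S)$ is surjective.

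Let $K$ be the function field of $C$. A closed point $W\subset H$ of $S$ spans a line $\lambda=Ku$ over $K$, where $u^2$ is a rational differential. Distinct lines of this kind are linearly independent over $K$. Indeed, the ratios of their generators are square roots of elements of $K$, and square roots of distinct square classes are linearly independent. We write $S=\bigsqcup_\lambda S_\lambda$ accordingly.

The universal subspace over $S_\lambda$ lies in $\lambda\T\cO(S_\lambda)$. To see this, let $\Lambda$ be a local ring of $S_\lambda$, and let $u$ be an element of the universal subspace with nonzero reduction $u_0$. Then $u^2=hu_0^2$, where $h\in K\T\Lambda$ and $h-1$ is nilpotent. So $u=h^{1/2}u_0$, where $h^{1/2}\in K\T\Lambda$ is given by the binomial series. Such elements $u$ span the universal subspace.

Each $S_\lambda$ has length at most two. Indeed, the line $\lambda$ determines $\kappa$ on the smooth locus, which settles the case of smooth $C$. Let $C$ be nodal, with normalization $\widetilde C$ and with points $a,a'$ over the node. There are $4^{g-1}$ lines coming from the square roots of $\omega_{\widetilde C}(a+a')$, and each carries two invertible theta characteristics. The other $4^{g-1}$ lines carry the direct images of the theta characteristics of $\widetilde C$. Each of these direct images is a nonreduced point of $S$, by Lemma \ref{glue} applied to the matrix $\left(\begin{smallmatrix}x&\varepsilon\\ \varepsilon&y\end{smallmatrix}\right)$ with $\varepsilon^2=0$. The total length is $4^g$, so all the $S_\lambda$ have length exactly two.

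Suppose now that a functional $c=\sum_\lambda c_\lambda$ on $\cO(S)$ kills $\tau(F)$. By \eqref{wave} we have $\sum_\lambda c_\lambda(m_v)=0$ in $H$ for every $v\in F$. Since $c_\lambda(m_v)\in\lambda$, each summand is zero. So $c_\lambda$ kills all the $\tau(\psi(u)v)$, and hence it kills $\tau(F)$. The image of $F$ in $\cO(S_\lambda)$ contains $1$ and generates this algebra of dimension at most two, so it is the whole algebra. Therefore $c_\lambda=0$ for all $\lambda$.
\end{proof}

\subsection{Proof of Theorem B}
If $g=0$, then $C$ is smooth, $S$ is a reduced point, and $\rho_N$ is a nonzero map of one-dimensional spaces. So we assume that $g\ge1$ and place $C$ in a versal family.

(a) Shrinking $B$, we may assume that all the fibers have simple singularities. By Proposition \ref{flat}, the sheaves $\pi_*\cP^{\T N}$ are locally free of rank $4^g$ and commute with base change. By \eqref{small} and Proposition \ref{sl2}, the modules $\bV_3$ and $\bV_4$ are locally free. Their rank is $4^g$, by the Verlinde formula for smooth curves.

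Thus $\rho_3$ and $\rho_4$ are maps of vector bundles of equal rank on the smooth variety $B$. By Lemma \ref{node} their determinants do not vanish outside a subset of codimension two. Hence the determinants vanish nowhere, and $\rho_3$ and $\rho_4$ are isomorphisms.

We now restrict to the fiber $C$. Choose $\ell\in\bV_1$ vanishing nowhere on the finite scheme $S$. Multiplication by $\ell$ is an isomorphism $H^0(S,\cP^{\T N})\to H^0(S,\cP^{\T(N+1)})$ for every $N$. In particular $\bV_4=\ell\bV_3$. The algebra $\bV_\bullet$ is generated in degree one, so for $N\ge4$ we get
\[
\bV_N=\bV_{N-4}\bV_4=\ell\,\bV_{N-4}\bV_3=\ell\,\bV_{N-1}.
\]
Hence the map $\ell^{N-3}\colon\bV_3\to\bV_N$ is surjective. Its composition with $\rho_N$ is the isomorphism $\ell^{N-3}\rho_3$. Therefore $\rho_N$ is an isomorphism, and $\dim\bV_N=4^g$.

By semicontinuity, the dimensions of $\bV(L_N^0)$ and $\bV(L_N^1)$ are at least the two numbers in \eqref{V}. These numbers add up to $4^g$, so \eqref{V} holds.

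(b) By Proposition \ref{excess}, the scheme $\Proj\bV_\bullet$ has an irreducible component of dimension at least $r$. The function field of this component, taken with its reduced structure, is generated by ratios of elements of $\bV_1$. So $\bV_1$ contains $r+1$ algebraically independent elements. Their monomials of degree $N$ are linearly independent in $\bV_N$, and there are $\binom{N+r}{r}$ of them. If $r>0$ and $N\ge4^g$, this number exceeds $4^g$, and \eqref{V} fails. \qed

\appendix
\section{List of notation}

Representations:

\smallskip
\noindent $F$ -- Fock space of one free fermion, attached to $H=\bC(\!(z)\!)\,dz^{1/2}$;\\
$L_N^0$, $L_N^1$ -- even and odd parts of $F^{\T N}$;\\
$L_{k,j}$ -- integrable $\widehat\msl_2$-module of level $k$ and highest weight $j$;\\
$\bV(L)$ -- coinvariants of $L$ with respect to $\fg\T A$;\\
$P$ -- coordinate ring of the pure spinors;\\
$\bV_\bullet$ -- the algebra of coinvariants, a quotient of $P$.

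\medskip
Geometry:

\smallskip
\noindent $\cC\to B$ -- family of integral curves with a marked smooth point $p$;\\
$S=\Proj\bV_\bullet$ -- scheme of theta characteristics, with $\cP=\cO_S(1)$;\\
$\rho_N$ -- the map from $\bV_N$ to $H^0(S,\cP^{\T N})$;\\
$M$ -- moduli of stable skew-symmetric sheaves of rank two;\\
$Y$ -- Hecke correspondence over $M$.

\end{document}
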